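\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title{Uniform dilations and linear hashing beyond the square-root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest gap left on the circle by a random dilate of a set
of $n$ integers. The second moment method bounds it by roughly
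$n^{-1/2}$. We show that for every set of integers of polynomial size the
gap is at most $n^{-1/2-1/830+o(1)}$ with high probability. This follows
from our main result, an $l_\infty$ uniformity estimate for dilates of an
arbitrary source with given R\'enyi entropies. The proof smooths a fourth
moment over two finite subgroups of the torus and sorts the resulting
terms by their degeneracy. We also show that Carter--Wegman hashing into
$m$ bins, with a polynomially large modulus, balances every bin on any
$m^{2-1/208+o(1)}$ keys of polynomial size. General universal families
need order $m^2$ keys.
\end{abstract}

\section{Introduction}

Multiplication by a random number is among the oldest ways to spread a
set of integers evenly. It underlies the hash functions of Carter and
Wegman \cite{CW} and the multiply-shift schemes \cite{Dietz}. In number
theory it appears in a question going back to Koml\'os (see
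\cite{Montgomery,KRS}): given a set $X$ of $n$ integers, how uniform can
the points $\theta x \bmod 1$, $x\in X$, be made by a choice of $\theta$?

Konyagin, Ruzsa, and Schlag \cite{KRS}, building on Alon and Peres
\cite{AP}, examined three measures of uniformity. They determined the
discrepancy up to logarithmic factors. For the \emph{concentration}, the
largest number of points in an arc of length $1/n$, they proved the upper
bound $n^{1/3+o(1)}$. For the \emph{largest gap} between consecutive
points, their upper bound has order $n^{-1/2}$ and their lower bound has
order $(\log n)/n$. They left the true order of the last two quantities
open. Concentration has since been studied as the maximum load of linear
hashing. Knudsen \cite{Knudsen} bounded it by $O((n\log n)^{1/3})$, and
Bakshi \emph{et al.} \cite{Bakshi} (and independently Zamir, as reported
there) recently proved the lower bound $\exp(\Omega(\log n/\log\log n))$.
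These works concern overfull bins and do not rule out empty ones. Smaller
gaps are known for special sequences, such as lacunary ones \cite{CT}. To
our knowledge, no exponent above $1/2$ was known for general sets, even
for sets of polynomial size.

The same barrier arises in randomness extraction. The collision count
behind the leftover hash lemma \cite{ILL} makes all $m$ hash values nearly
equiprobable only once the source has $2\log m$ bits of entropy. Random
matrices over a small field do much better, as shown by Dhar and Dvir
\cite{DD} and by Jaber, Kumar, and Zuckerman \cite{JKZ}. Those arguments
use the abundance of subspaces and do not apply to multiplication by a
single number.

In this paper we pass the barrier by a fixed power. Our main result,
Theorem~\ref{thm:main}, gains a factor $m^{-1/416}$ over the second moment
bound, simultaneously for all arcs of length about $1/m$. It shows that a
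set of $n$ integers of size at most $n^A$ has dilates with gaps of length
at most $n^{-1/2-1/830+o(1)}$. The exponent does not depend on $A$, and no
structure is assumed. The size restriction is used in the proof, so the
problem remains open for integers of unrestricted size.

Our proof has parallels with the method of Pathegama and Barg \cite{PB} for
hashing with random linear codes. They identify hashing with smoothing
over a subgroup, expand a higher moment into tuples, sort the tuples by
rank, and bound the degenerate ones by norms of the source. We work
on the Fourier side. A badly loaded arc forces the Fourier transform
of the source to correlate with a linear phase along
$\theta,2\theta,3\theta,\dots$, and hence makes a certain fourth moment
large. Two of its four factors are invariant under finite subgroups of the
torus. We smooth over these subgroups and sort the resulting terms by
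their order in a finite group, which plays the part of the rank.
Degenerate terms are bounded by collision probabilities, and the others by
counting solutions of a congruence. We borrow the box norm and dual
functions from higher order Fourier analysis \cite{Gowers,GT}, and a device
of Heath-Brown \cite{HB} for the congruence.

\section{Preliminaries}

Let $\T=\mathbb R/\Z$, $e(t)=e^{2\pi it}$, and $[u]=\{0,\dots,u-1\}$. We
write $\|t\|$ for the distance from $t$ to the nearest integer. Keys are
vectors in $[u]^s$, and the multiplier $\theta$ is uniform on $\T^s$. The
main case is $s=1$; larger $s$ allows long keys at little cost. Integrals,
norms, and inner products on $\T^s$ refer to the uniform measure, and
$\hat\phi(z)=\int\phi(\theta)e(-z\cdot\theta)\,d\theta$. For a nonzero
integer $k$, the map $\theta\mapsto k\theta$ preserves this measure. The
symbol $\E_{k\sim M}$ denotes the average over integers $M<k\le2M$.

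\subsection{Measures of randomness and uniformity}
Let $Z$ be a random vector in $[u]^s$ with distribution $P$. We express its
collision entropy and min-entropy through
\begin{align*}
 \pi_2&=2^{-H_2(Z)/2}=\Big(\sum_xP(x)^2\Big)^{1/2},\\
 \pi_\infty&=2^{-H_\infty(Z)}=\max_xP(x).
\end{align*}
For fixed $\theta$, uniformity at scale $1/m$ is measured by
\[
 \cD_m(\theta)=m\sup_{|I|\le2/m}\big|\Pr[\theta\cdot Z\in I]-|I|\big|,
\]
where $I$ runs over arcs of $\T$. For a finite set $S\subset\T$, let
$\gap(S)$ be the length of the longest open arc disjoint from $S$.

\subsection{The square-root bound}
Let $\mathsf h$ be drawn from a universal family with $m$ values, that is,
distinct keys collide with probability at most $1/m$. Then
$\E\sum_j(P_{\mathsf h(Z)}(j)-1/m)^2\le\pi_2^2$, and so
\begin{equation}\label{eq:sqrt}
 \E\max_j|mP_{\mathsf h(Z)}(j)-1|\le m\pi_2 .
\end{equation}
For a source uniform on $n$ keys, this is useful only if $n>m^2$.

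Universality alone gives nothing better, as the standard parabolic Kakeya
set shows. Let $m=q$ be an odd prime power, and let $X$ consist of the
$q(q-1)/2$ points $(x,y)\in\F_q^2$ for which $x^2-y$ is a nonsquare. The
form $y-ax$ omits the value $-a^2/4$ on $X$. Thus a random linear form on
$\F_q^2$ leaves a bin empty with probability at least $1-1/q$.

\subsection{Divisors}
Throughout, $m\ge3$ and $R=msu$. We write $A\lesssim B$ if for every
$\epsilon>0$ we have $A\le C_\epsilon R^\epsilon B$, where $C_\epsilon$
depends only on $\epsilon$. An integer divides a vector if it divides each
coordinate, and $\gcd(z,t)$ is understood in the same way.

The following facts apply to integers, and vectors with entries, of size
$R^{O(1)}$. All our uses of them are in this range.
\begin{enumerate}
\item[(D1)] A nonzero integer or vector has $\lesssim1$ divisors. This is
the divisor bound.
\item[(D2)] Given $N\ge1$, there are $\lesssim1$ integers
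$1\le\nu\le V$ whose prime factors all divide $N$. Indeed, their number is
at most
$V^\epsilon\prod_{p\mid N}(1-p^{-\epsilon})^{-1}=O_\epsilon((VN)^\epsilon)$.
\item[(D3)] If $z\ne0$, then among any $D$ consecutive integers $t$ there
are $\lesssim1$ with $\gcd(z,t)>D$. Indeed, each divisor of $z$ exceeding
$D$ divides at most one of them.
\end{enumerate}

\subsection{Smoothing over finite subgroups}
Let $\Gamma_q=(q^{-1}\Z/\Z)^s\subset\T^s$. Smoothing over $\Gamma_q$ detects
frequencies modulo $q$, since
\begin{equation}\label{eq:orth}
 \E_{a\in\Gamma_q}e(a\cdot z)=\one[q\mid z].
\end{equation}
Put $\Delta_a\phi(\theta)=\phi(\theta+a)\overline{\phi(\theta)}$ and
\begin{align*}
 \square_{q_1,q_2}(\phi)
 &=\E_{a\in\Gamma_{q_1}}\E_{b\in\Gamma_{q_2}}\int\Delta_a\Delta_b\phi\\
 &=\E_{b\in\Gamma_{q_2}}
   \big\|\E_{a\in\Gamma_{q_1}}\Delta_b\phi(\cdot+a)\big\|_2^2 .
\end{align*}
This is the fourth power of a box norm. It is nonnegative.

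\section{Uniformity of random dilations}

We now state the main result. It should be compared with \eqref{eq:sqrt}.

\begin{theorem}\label{thm:main}
Let $\gamma=1/416$. For every $\epsilon>0$ there is $C_\epsilon$ such that
for all $m\ge3$, all $s,u\ge1$, and every random vector $Z$ in $[u]^s$,
\[
 \E_\theta\cD_m(\theta)\le
 C_\epsilon(msu)^\epsilon\big(m\pi_\infty+m^{1-\gamma}\pi_2\big)+\frac3m .
\]
\end{theorem}

The bound on gaps is an immediate consequence.

\begin{corollary}\label{cor:gap}
Let $A\ge1$ and $0<\beta<\frac12+\frac1{830}$.

(a) There are $C,\delta>0$ such that every set $X\subset[u]^s$ of $n$ keys
with $su\le n^A$ satisfies
\[
 \Pr_\theta\big[\gap(\theta\cdot X)>n^{-\beta}\big]\le Cn^{-\delta}.
\]

(b) Let $a_1<a_2<\cdots$ be positive integers with $a_n=O(n^A)$. For almost
every $\theta\in\T$,
$\gap(\{\theta a_1,\dots,\theta a_n\})=O_\theta(n^{-\beta})$.
\end{corollary}

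\begin{proof}
We may assume that $n$ is large. Let $Z$ be uniform on $X$ and let
$m=\lceil n^\beta\rceil$. A gap longer than $n^{-\beta}$ forces
$\cD_m(\theta)\ge1$. Here $\pi_\infty=1/n$ and $\pi_2=n^{-1/2}$, and the
assumption on $\beta$ says that $\beta(1-\gamma)<1/2$. Part (a) follows from
Theorem~\ref{thm:main} with small $\epsilon$ and Markov's inequality. For
(b), apply (a), with $A+1$ in place of $A$, and the Borel--Cantelli lemma
along $n=2^j$. Adding points cannot increase the gap, so the bound extends
to all $n$.
\end{proof}

\begin{remark}
By Kronecker's theorem, part (a) also gives a dilate with gaps
$O(n^{-\beta})$ for any $n$ real numbers of the form
$\sum_{i\le s}x_i\omega_i$, where $x\in[u]^s$, $su\le n^A$, and the
$\omega_i$ are rationally independent. \hfill$\lhd$
\end{remark}

For a continuous function $\phi$ on $\T^s$, define
\[
 V_M\phi(\theta)=\max_{c\in\T}\big|\E_{k\sim M}\phi(k\theta)e(-kc)\big| .
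\]
Let $\cB=\Z^s\cap[-2su,2su]^s$. Theorem~\ref{thm:main} rests on the
following estimate. It says that a bounded function without large Fourier
coefficients does not resemble a linear phase along the multiples of a
typical point.

\begin{theorem}\label{thm:bounded}
Let $h$ be a trigonometric polynomial with frequencies in $\cB$, and suppose
that $|h|\le1$ and $\max_z|\hat h(z)|\le\eta$. For every integer
$1\le M\le m^4$,
\[
 \int V_Mh\lesssim\big(\eta^2+M^{-1/13}\big)^{1/16}.
\]
\end{theorem}

We need two lemmas. The first is the usual box inequality.

\begin{lemma}\label{lem:box}
Let $\phi$ be bounded. For $i=1,2$, let $|\phi_i|\le1$, with $\phi_i$
invariant under translation by $\Gamma_{q_i}$. Then
$|\int\phi_1\phi_2\phi|^4\le\square_{q_1,q_2}(\phi)$.
\end{lemma}

The second shows that the ratios $\rho_l=(l+d)/l$ satisfy few
multiplicative relations to a large modulus.

\begin{lemma}\label{lem:energy}
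Let $1\le d\le M\le Q\le R^{O(1)}$ with $\gcd(d,Q)=1$. Let $\cL$ be a set
of integers $l\in(M,2M]$ with $\gcd(l(l+d),Q)=1$. The number of solutions of
\[
 \rho_{l_1}\rho_{l_2}\equiv\rho_{l_3}\rho_{l_4}\pmod Q,\qquad l_i\in\cL,
\]
is $\lesssim M^2\big(1+M^{3/2}(d/Q)^{1/2}\big)$.
\end{lemma}

Both lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Since $V_Mh\le1$, we may assume that $M\ge2^{13}$. Put
$D=\lfloor M^{1/13}\rfloor$. Averages over $d$ run over $1\le d\le D$, and
averages over $k$ and $l$ run over $(M,2M]$.

\emph{Step 1: A fourth moment.}
Let $|\alpha_k|\le1$ for all $k$. Shifting $k$ by at most $D$ changes
$\E_k\alpha_k$ by $O(D/M)$. Averaging over these shifts and applying the
Cauchy--Schwarz inequality gives van der Corput's bound
\[
 |\E_k\alpha_k|^2
 =O\big(D^{-1}+\E_d|\E_k\alpha_{k+d}\overline{\alpha_k}|\big).
\]
Take $\alpha_k=h(k\theta)e(-kc)$ and put
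\[
 G_{k,d}(\theta)=h((k+d)\theta)\overline{h(k\theta)}.
\]
The phase $c$ drops out of the right-hand side, so
$(\int V_Mh)^2=O(D^{-1}+\E_d\|\E_kG_{k,d}\|_2)$. Expanding the square of the
norm and using H\"older's inequality, we get
\[
 \Big(\int V_Mh\Big)^{16}=O(D^{-8}+\Omega),
\]
where $\Omega=\E_{d,k,l}|\langle G_{k,d},G_{l,d}\rangle|^4$. It suffices to
show that $\Omega\lesssim\eta^2+1/D$.

\emph{Step 2: Smoothing.}
Call $(q_1,q_2)$ \emph{admissible} for $(d,k)$ if
\[
 q_1\mid k,\qquad q_2\mid k+d,\qquad q_1,q_2\ge M/D,
\]
and $d,q_1,q_2$ are pairwise coprime. By (D1), each $(d,k)$ has
$\lesssim1$ admissible pairs. For such a pair let
\[
 \cL=\{l\in(M,2M]:\gcd(l(l+d),q_1q_2)=1\}.
\]

Given $d,k,l$, let $q_1$ and $q_2$ be the largest divisors of $k$ and $k+d$,
respectively, that are coprime to $dl(l+d)$. They are coprime to each other,
since a common divisor divides $d$. The pair is admissible, with $l\in\cL$,
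unless $k$ or $k+d$ has a divisor $\nu>D$ composed of primes dividing
$dl(l+d)$. Fix $d,l$. A given $\nu$ divides $k$ or $k+d$ with probability
$O(1/\nu)$, so by (D2) this exception has probability $\lesssim1/D$.

The function $h(k\theta)$ is invariant under $\Gamma_{q_1}$, and
$h((k+d)\theta)$ is invariant under $\Gamma_{q_2}$. Lemma~\ref{lem:box}
therefore gives
\begin{equation}\label{eq:Omega}
 \Omega\lesssim\frac1D+\E_{d,k}\sum_{(q_1,q_2)}\frac1M
 \sum_{l\in\cL}\square_{q_1,q_2}(G_{l,d}),
\end{equation}
where the middle sum runs over admissible pairs.

Fix $d$ and an admissible pair. Below, $a$ is uniform on $\Gamma_{q_1}$ and
$b$ is uniform on $\Gamma_{q_2}$. Define
\[
 \Xi(q_1,q_2)=\E_b\sum_{z:\,\gcd(z,q_1)>D}|\widehat{\Delta_bh}(z)|^2 .
\]
The sum includes $z=0$, because $q_1>D$. In Steps 3 and 4 we prove that
\begin{equation}\label{eq:key}
 \frac1M\sum_{l\in\cL}\square_{q_1,q_2}(G_{l,d})
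 \lesssim\frac1D+\Xi(q_1,q_2).
\end{equation}

\emph{Step 3: Nonzero frequencies.}
Write $H_{a,b}=\Delta_a\Delta_bh$. Then
\[
 \Delta_a\Delta_bG_{l,d}(\theta)
 =H_{(l+d)a,(l+d)b}((l+d)\theta)\,\overline{H_{la,lb}(l\theta)},
\]
so $\square_{q_1,q_2}(G_{l,d})$ equals
\begin{equation}\label{eq:freq}
 \sum_{(l+d)z=lz'}\E_{a,b}\,
 \widehat{H_{(l+d)a,(l+d)b}}(z)\,\overline{\widehat{H_{la,lb}}(z')}.
\end{equation}
Let $w(z)^2=\E_{a,b}|\widehat{H_{a,b}}(z)|^2$, so that $\sum_zw(z)^2\le1$.
For $l\in\cL$, multiplication by $l$ or by $l+d$ permutes
$\Gamma_{q_1}\times\Gamma_{q_2}$. Hence each term of \eqref{eq:freq} has
modulus at most $w(z)w(z')$. The relation $(l+d)z=lz'$ is one-to-one between
$z$ and $z'$, and it implies $l\mid dz$. Thus the terms with $z\ne0$
contribute at most
\[
 \Big(\sum_{z\ne0,\ l\mid dz}w(z)^2\Big)^{1/2}.
\]
The function $w$ is supported on vectors with entries at most $8su$ in
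absolute value. By (D1) and Jensen's inequality, the mean of this bound over
$l$ is $\lesssim M^{-1/2}\le1/D$.

\emph{Step 4: The zero frequency.}
Let $I_l$ be the term $z=z'=0$ of \eqref{eq:freq}. On the set
$Y=\Gamma_{q_2}\times(\Z/q_1\Z)^s$ define
\[
 W(b,i)=\sum_{z\equiv i\ (\mathrm{mod}\ q_1)}|\widehat{\Delta_bh}(z)|^2 .
\]
By Parseval's identity,
\begin{equation}\label{eq:mass}
 \sum_iW(b,i)\le1\quad\text{for every }b.
\end{equation}
Let a unit $\rho$ modulo $q_1q_2$ act on $Y$ by
$\rho(b,i)=(\rho b,\rho^{-1}i)$. We have
\[
 \widehat{H_{a,b}}(0)=\sum_z|\widehat{\Delta_bh}(z)|^2e(a\cdot z).
\]
Substitute this into $I_l$ and average over $a$ using \eqref{eq:orth}. The
surviving pairs of frequencies satisfy $(l+d)z\equiv lz'\pmod{q_1}$. With
$y=(lb,z')$, this yields
\[
 I_l=\frac1{|\Gamma_{q_2}|}\sum_{y\in Y}W(y)W(\rho_ly).
\]

Call $y=(b,i)$ \emph{degenerate} if $\ord(b)<q_2/D$ or $\ord(i)<q_1/D$,
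where $\ord$ denotes additive order. The action preserves both orders. For
$\nu\mid q_2$ we have $\Pr_b[\ord(b)=q_2/\nu]\le1/\nu$. Also
$\ord(i)=q_1/\gcd(i,q_1)$. By (D1), \eqref{eq:mass}, and $W\le1$, the
degenerate points contribute $\lesssim1/D+\Xi(q_1,q_2)$ to each $I_l$.

Now let $\cO$ be an orbit of nondegenerate points $(b,i)$, and put
$Q=\ord(b)\ord(i)$. Then $Q\mid q_1q_2$ and $Q\ge M^2/D^4\ge M$. A unit fixes
a point of $\cO$ exactly when it is congruent to $1$ modulo $Q$. At most
$q_2$ first coordinates occur in $\cO$, so by \eqref{eq:mass},
\[
 W(\cO):=\sum_{y\in\cO}W(y)\le q_2\le3M.
\]
Consider the matrix on $\cO\times\cO$ given by
\[
 K(y,y')=\sqrt{W(y)W(y')}\;\#\{l\in\cL:\rho_ly=y'\}.
\]
The trace of $(KK^{\mathsf T})^2$ is a weighted count of closed walks of
length four. Such a walk is determined by its starting point and four
elements of $\cL$, and these must solve the congruence of
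Lemma~\ref{lem:energy}. Keep the weight of the starting point and bound the
other three weights by $1$. Since $d\le D$ and $Q\ge M^2/D^4$, we obtain
\[
 \|K\|^4\le\tr(KK^{\mathsf T})^2\lesssim W(\cO)M^{5/2}D^{5/2}.
\]
Hence $\|K\|\lesssim M(D^5/M)^{1/8}\le M/D$, because $D^{13}\le M$. It
follows that
\begin{align*}
 \sum_{l\in\cL}\sum_{y\in\cO}W(y)W(\rho_ly)
 &=\langle\sqrt W,K\sqrt W\rangle\\
 &\lesssim\frac MD\,W(\cO).
\end{align*}
The masses $W(\cO)$ sum to at most $|\Gamma_{q_2}|$. So the nondegenerate
points contribute $\lesssim1/D$ to $M^{-1}\sum_{l\in\cL}I_l$. This proves
\eqref{eq:key}.

\emph{Step 5: The degenerate terms.}
In view of \eqref{eq:Omega} and \eqref{eq:key}, it remains to show that
\begin{equation}\label{eq:Xi}
 \E_{d,k}\sum_{(q_1,q_2)}\Xi(q_1,q_2)\lesssim\eta^2+\frac1D.
\end{equation}
The term $z=0$ of $\Xi$ is a collision probability. Indeed,
$\widehat{\Delta_bh}(0)=\sum_x|\hat h(x)|^2e(b\cdot x)$, so \eqref{eq:orth}
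and $q_2>D$ give
\begin{multline*}
 \E_b|\widehat{\Delta_bh}(0)|^2
 =\sum_{x\equiv x'\ (\mathrm{mod}\ q_2)}|\hat h(x)|^2|\hat h(x')|^2\\
 \le\eta^2+\sum_{\substack{x\ne x'\\ \gcd(x-x',k+d)>D}}
 |\hat h(x)|^2|\hat h(x')|^2 .
\end{multline*}
Fix $k$ and average over $d$. By (D3), the mean is $\lesssim\eta^2+1/D$.

For the terms $z\ne0$, put $t=k+d\in(M,3M]$ and sum over $d$ with $t$ fixed.
The function $\Delta_bh$ and the range of $b$ then do not depend on $d$.
Since $q_1\mid t-d$ has $\lesssim1$ possible values, the total is
\begin{multline*}
 \lesssim\frac1M\sum_t\sum_{q_2\mid t}\E_{b\in\Gamma_{q_2}}
 \sum_{z\ne0}|\widehat{\Delta_bh}(z)|^2\\
 \times\Pr_d[\gcd(z,t-d)>D].
\end{multline*}
This is $\lesssim1/D$ by (D3), Parseval's identity, and (D1). So
\eqref{eq:Xi} holds, and the proof is complete.
\end{proof}

We would like to apply Theorem~\ref{thm:bounded} to the Fourier transform of
the source,
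\[
 f(\theta)=\sum_xP(x)e(\theta\cdot x).
\]
However, $f$ need not be bounded by a small multiple of $\|f\|_2=\pi_2$. The
next lemma avoids this difficulty by applying the theorem to a dual function
instead.

\begin{lemma}\label{lem:source}
For every integer $1\le M\le m^4$,
\[
 \int V_Mf\lesssim\pi_\infty+M^{-\gamma}\pi_2 .
\]
\end{lemma}

\begin{proof}
Choose measurable functions $c(\theta)\in\T$ and $\sigma(\theta)$, with
$|\sigma|=1$, such that
\[
 V_Mf(\theta)=\sigma(\theta)\E_{k\sim M}f(k\theta)e(-kc(\theta)).
\]
Put $\eta=M^{-1/4}$. For $x\in\cB$, let
\[
 E_x=\{\theta:\|c(\theta)-\theta\cdot x\|\le1/(\eta M)\}.
\]
Select $x_1,x_2,\ldots\in\cB$ one at a time, as long as some $E_x$ adds
measure at least $\eta$ to the union of the sets already selected. This stops
after $J\le1/\eta$ steps. The resulting union $E$ satisfies
$|E_x\setminus E|<\eta$ for every $x\in\cB$.

We first integrate over $E$. Define
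\[
 \Psi_j(\theta,\delta)=\E_{k\sim M}e(-k\delta)
 \sum_{x\ne x_j}P(x)e(k\theta\cdot(x-x_j)).
\]
For $\theta\in E_{x_j}$ we have
\[
 V_Mf(\theta)\le\pi_\infty+\sup_{\delta\in U}|\Psi_j(\theta,\delta)|,
\]
where $U=[-1/(\eta M),1/(\eta M)]$. By (D1), a nonzero vector has
$\lesssim1$ representations as $k(x-x_j)$. So for every $\delta$,
\[
 \int|\Psi_j|^2d\theta\lesssim\frac{\pi_2^2}M,\qquad
 \int|\partial_\delta\Psi_j|^2d\theta\lesssim M\pi_2^2 .
\]
The elementary inequality
$\sup_U|\Psi|^2\le|U|^{-1}\int_U|\Psi|^2+2\int_U|\Psi\Psi'|$ now gives
$\int\sup_U|\Psi_j|^2d\theta\lesssim\pi_2^2/(\eta M)$. Summing over $j$ and
applying the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:onE}
 \int_EV_Mf\lesssim\pi_\infty+\frac{\pi_2}{\eta\sqrt M}
 =\pi_\infty+M^{-1/4}\pi_2 .
\end{equation}

On the complement of $E$, consider the linear functional
\[
 \Lambda(\phi)=\int_{\T^s\setminus E}\sigma(\theta)
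 \E_{k\sim M}\phi(k\theta)e(-kc(\theta))\,d\theta .
\]
Since $|\Lambda(\phi)|\le\|\phi\|_1$, we have
$\Lambda(\phi)=\langle\phi,g\rangle$ for some $g$ with $|g|\le1$. Take
$\phi(\theta)=e(\theta\cdot x)$ with $x\in\cB$. Outside $E_x$, the average
over $k$ is a geometric sum of modulus at most $\eta/2$. Hence
$|\hat g(x)|\le|E_x\setminus E|+\eta/2\le2\eta$.

Let $F$ be the product of Fej\'er kernels with
$\hat F(x)=\prod_i(1-|x_i|/(2su))_+$, and let $h=g*F$. Then $|h|\le1$, the
frequencies of $h$ lie in $\cB$, and $|\hat h|\le2\eta$. Moreover,
$\hat F\ge1/2$ on $[u]^s$. By Theorem~\ref{thm:bounded},
\begin{align*}
 \sum_{x\in[u]^s}|\hat g(x)|^2
 &\le2\sum_x\hat F(x)|\hat g(x)|^2=2\Lambda(h)\\
 &\le2\int V_Mh\lesssim M^{-1/208}.
\end{align*}
Therefore
\[
 \int_{\T^s\setminus E}V_Mf=\Lambda(f)
 =\sum_xP(x)\overline{\hat g(x)}\lesssim M^{-1/416}\pi_2 .
\]
Together with \eqref{eq:onE}, this proves the lemma.
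\end{proof}

It remains to pass from Fourier sums to arcs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_N$ be the Fej\'er kernel on $\T$ with $\hat F_N(k)=(1-|k|/N)_+$, where
$N=m^4$. Its mass outside $\|t\|\le m^{-2}$ is at most $m^{-2}$. Given an arc
$I$ with $|I|\le2/m$, let $I^+$ and $I^-$ be obtained by moving both
endpoints outward or inward by $m^{-2}$. The arc $I^-$ may be empty. Then
\[
 \one_{I^-}*F_N-m^{-2}\le\one_I\le\one_{I^+}*F_N+m^{-2}.
\]
Consequently,
\begin{equation}\label{eq:arcs}
 \cD_m(\theta)\le\frac3m+2m\sup_{|J|\le3/m}
 \Big|\sum_{k\ge1}\hat F_N(k)\widehat{\one_J}(k)f(k\theta)\Big| ,
\end{equation}
where $J$ runs over arcs. The term $k=1$ is at most $3|f(\theta)|/m$, which
has mean at most $3\pi_2/m$. Split the other terms into blocks $(M,2M]$,
where $M<N$ is a power of two.

For an interval $T\subset(M,2M]$ and $c\in\T$, the sum
$\sum_{k\in T}f(k\theta)e(-kc)$ is a convolution of the sum over the whole
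block with a Dirichlet kernel. Its modulus is therefore
$O(M\log(2M)V_Mf(\theta))$. By partial summation, the same bound holds after
inserting monotone weights in $[0,1]$. For $J=[\alpha,\alpha']$ we have
\[
 \widehat{\one_J}(k)=\int_\alpha^{\alpha'}e(-kt)\,dt
 =\frac{e(-k\alpha)-e(-k\alpha')}{2\pi ik}.
\]
Use the first expression when $M\le m$ and the second when $M>m$. The block
$(M,2M]$ then contributes $\lesssim\min(1,M/m)V_Mf(\theta)$, uniformly in
$J$. By Lemma~\ref{lem:source}, the mean of the supremum in \eqref{eq:arcs}
is
\begin{multline*}
 \lesssim\frac{\pi_2}m+\sum_M\min\Big(1,\frac Mm\Big)
 (\pi_\infty+M^{-\gamma}\pi_2)\\
 \lesssim\pi_\infty+m^{-\gamma}\pi_2 .
\end{multline*}
Substituting into \eqref{eq:arcs} proves the theorem.
\end{proof}

\section{Hashing modulo a prime}

The Carter--Wegman family consists of the functions
\[
 \mathsf h(x)=((a\cdot x+b)\bmod p)\bmod m,
\]
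where $p$ is prime and $a\in\F_p^s$, $b\in\F_p$ are uniform. Once $p$ is
moderately larger than the keys, it inherits the bound for real dilations.
Such comparisons of real and modular hashing also appear in \cite{Bakshi}.

\begin{theorem}\label{thm:hash}
Let $m\ge3$, let $p\ge sum^2$ be prime, and let $Z$ be a random vector in
$[u]^s$. With $\gamma$ and $C_\epsilon$ as in Theorem~\ref{thm:main},
\begin{multline*}
 \E\max_j|mP_{\mathsf h(Z)}(j)-1|\le\frac5m\\
 +C_\epsilon(msu)^\epsilon
 \big(m2^{-H_\infty(Z)}+m^{1-\gamma}2^{-H_2(Z)/2}\big).
\end{multline*}
\end{theorem}

\begin{proof}
The residues modulo $p$ sent to bin $j$ form a progression with difference
$m$ and with $\lfloor p/m\rfloor$ or $\lceil p/m\rceil$ terms. Put
$a'=m^{-1}a$, which is uniform on $\F_p^s$. Then $\mathsf h(Z)=j$ exactly
when $a'\cdot Z/p$ lies in a certain arc, whose length is within $1/p$ of
$1/m$.

Let $\omega$ be uniform on $[0,1)^s$ and put $\theta=(a'+\omega)/p$. Then
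$\theta$ is uniform on $\T^s$, and $\theta\cdot Z-a'\cdot Z/p$ lies in
$[0,m^{-2}]$. So the event $\mathsf h(Z)=j$ lies between two events of the
form $\theta\cdot Z\in I$ with $\big||I|-1/m\big|\le2m^{-2}$. This gives
$\max_j|mP_{\mathsf h(Z)}(j)-1|\le\cD_m(\theta)+2/m$, and
Theorem~\ref{thm:main} applies.
\end{proof}

In particular, fix $\delta>0$ and suppose that $su=m^{O(1)}$,
\begin{align*}
 H_2(Z)&\ge\big(2-\tfrac1{208}+\delta\big)\log_2m,\\
 H_\infty(Z)&\ge(1+\delta)\log_2m .
\end{align*}
Then, with probability $1-m^{-\Omega(1)}$, every hash value has probability
$(1\pm m^{-\Omega(1)})/m$. Thus any $m^{2-1/208+\delta}$ keys fill all $m$
bins almost equally. The same conclusion holds for multiply-add-shift
hashing \cite{Dietz} with modulus $2^w\ge sum^2$ and $m$ a power of two. Its
bins are already arcs, so the second paragraph of the proof applies
directly.

\section{Concluding remarks}
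We have not optimized the exponent $1/416$, and we do not expect it to be
sharp. It is natural to ask whether sets of polynomial size have dilates
with gaps $n^{-1+o(1)}$.

Two restrictions remain. The size of the keys enters through the divisor
bounds for the frequencies of $h$. Removing it would extend
Corollary~\ref{cor:gap} to all sets of integers, as in the original question
of \cite{KRS}. The condition $p\ge sum^2$ lets us replace $\F_p$ by the
torus, whose finite subgroups drive the proof. A prime comparable to the
size of the universe would need a different argument.

\appendix

\subsection{Proof of Lemma~\ref{lem:box}}
Let $a\in\Gamma_{q_1}$ and $b\in\Gamma_{q_2}$ be uniform. By the invariance
of $\phi_2$,
\[
 \int\phi_1\phi_2\phi
 =\int\phi_2(\theta)\,\E_b(\phi_1\phi)(\theta+b)\,d\theta .
\]
The function $\Delta_b\phi_1$ is invariant under $\Gamma_{q_1}$ and bounded
by $1$. So the Cauchy--Schwarz inequality gives
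\begin{align*}
 \Big|\int\phi_1\phi_2\phi\Big|^2
 &\le\E_b\int\Delta_b\phi_1\,\Delta_b\phi\\
 &=\E_b\int\Delta_b\phi_1(\theta)\,\E_a\Delta_b\phi(\theta+a)\,d\theta\\
 &\le\E_b\|\E_a\Delta_b\phi(\cdot+a)\|_2 .
\end{align*}
Squaring and applying the Cauchy--Schwarz inequality in $b$ finishes the
proof. \qed

\subsection{Proof of Lemma~\ref{lem:energy}}
We adapt the argument of Heath-Brown \cite{HB} for sums of reciprocals. Put
\[
 S=(MQ/d)^{1/2}\ge1,\qquad J=M^{3/2}(d/Q)^{1/2}.
\]
Since $d$ is a unit modulo $Q$ and $Q\ge M$, the residues $\rho_l=1+d/l$,
$l\in\cL$, are distinct. Hence any three of the unknowns determine the
fourth.

Fix $l_1,l_2$ and let $\mu\equiv\rho_{l_1}\rho_{l_2}-1$. A pair $(l,l')$
satisfies $\rho_l\rho_{l'}\equiv\rho_{l_1}\rho_{l_2}$ exactly when
\[
 \mu ll'\equiv d(l+l'+d)\pmod Q.
\]
By Dirichlet's approximation theorem, there are integers $1\le r\le S$ and
$v\equiv r\mu\pmod Q$ with $|v|\le Q/S$. Every such pair then satisfies
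\begin{equation}\label{eq:lift}
 vll'-rd(l+l'+d)=jQ
\end{equation}
for an integer $j$ with $|j|\le4M^2/S+5SdM/Q=9J$.

Suppose first that $v\ne0$. Equation \eqref{eq:lift} can be rewritten as
\[
 (vl-rd)(vl'-rd)=v(jQ+rd^2)+r^2d^2 .
\]
For each $j$ with a nonzero right-hand side, (D1) leaves $\lesssim1$ pairs.
If the right-hand side is zero, then $l$ or $l'$ equals $rd/v$. This
determines the other unknown, so there are at most two such pairs. Thus the
choices of $(l_1,l_2)$ with $v\ne0$ give $\lesssim M^2(1+J)$ solutions in
total.

Now suppose that $v=0$. Applying \eqref{eq:lift} to the pair $(l_1,l_2)$
itself shows that $Q\mid r(l_1+l_2+d)$. So $l_1+l_2+d$, which lies in
$[1,5M]$, is a multiple of a divisor $\nu\ge Q/S$ of $Q$. By (D1), the number
of such pairs $(l_1,l_2)$ is at most
\[
 M\sum_{\nu\mid Q,\ \nu\ge Q/S}\frac{5M}\nu\lesssim\frac{M^2S}Q\le MJ .
\]
Each of them extends to at most $M$ solutions. This case therefore
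contributes $\lesssim M^2J$, and the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{AP}
N.~Alon and Y.~Peres, ``Uniform dilations,'' \emph{Geom. Funct. Anal.},
vol.~2, pp. 1--28, 1992.

\bibitem{Bakshi}
A.~Bakshi, A.~Conway, H.~Koml\'os, W.~Kuszmaul, and A.~Westover, ``Lower
bounds for linear hashing via arithmetic Kakeya,'' arXiv:2608.24866, 2026.

\bibitem{CW}
J.~L. Carter and M.~N. Wegman, ``Universal classes of hash functions,''
\emph{J. Comput. Syst. Sci.}, vol.~18, pp. 143--154, 1979.

\bibitem{CT}
S.~Chow and N.~Technau, ``Dispersion and Littlewood's conjecture,''
\emph{Adv. Math.}, 2024.

\bibitem{DD}
M.~Dhar and Z.~Dvir, ``Linear hashing with $\ell_\infty$ guarantees and
two-sided Kakeya bounds,'' in \emph{Proc. FOCS}, 2022, pp. 419--428.

\bibitem{Dietz}
M.~Dietzfelbinger, ``Universal hashing and $k$-wise independent random
variables via integer arithmetic without primes,'' in \emph{Proc. STACS},
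1996.

\bibitem{Gowers}
W.~T. Gowers, ``A new proof of Szemer\'edi's theorem,'' \emph{Geom. Funct.
Anal.}, vol.~11, pp. 465--588, 2001.

\bibitem{GT}
B.~Green and T.~Tao, ``The primes contain arbitrarily long arithmetic
progressions,'' \emph{Ann. of Math.}, vol.~167, pp. 481--547, 2008.

\bibitem{HB}
D.~R. Heath-Brown, ``Almost-primes in arithmetic progressions and short
intervals,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~83,
pp. 357--375, 1978.

\bibitem{ILL}
R.~Impagliazzo, L.~A. Levin, and M.~Luby, ``Pseudo-random generation from
one-way functions,'' in \emph{Proc. STOC}, 1989, pp. 12--24.

\bibitem{JKZ}
M.~Jaber, V.~M. Kumar, and D.~Zuckerman, ``Linear hashing is optimal,'' in
\emph{Proc. STOC}, 2025, pp. 245--255.

\bibitem{Knudsen}
M.~B.~T. Knudsen, ``Linear hashing is awesome,'' \emph{SIAM J. Comput.},
vol.~48, no.~2, pp. 736--741, 2019.

\bibitem{KRS}
S.~V. Konyagin, I.~Z. Ruzsa, and W.~Schlag, ``On uniformly distributed
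dilates of finite integer sequences,'' \emph{J. Number Theory}, vol.~82,
pp. 165--187, 2000.

\bibitem{Montgomery}
H.~L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number
Theory and Harmonic Analysis}. American Mathematical Society, 1994.

\bibitem{PB}
M.~Pathegama and A.~Barg, ``R\'enyi divergence guarantees for hashing with
linear codes,'' arXiv preprint, 2024.

\end{thebibliography}
\end{document}
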